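\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\II}{\mathsf{II}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hQ}{\widehat{Q}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}

\title{Kempf Vanishing and Schur Superfunctors of Type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the characters of all Weyl modules of the supergroup $Q(n)$
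in characteristic $p>6n$, and of all Weyl modules of the Schur superalgebra
$Q(n,d)$, for arbitrary $n$, when $d\le p^2/8$. For $p>6n$ we also find the
exact form of Kempf's vanishing theorem: the higher cohomology attached to a
dominant weight vanishes if and only if no interval of radius $r$ centered at
a multiple of $p$ contains more than $r+1$ of its entries. For $d\le p^2/8$,
the same condition decides whether a Schur superfunctor of type $\II$,
defined by multilinear algebra, commutes with base change.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\k$ be an algebraically closed field of characteristic $p>2$. The modular
representation theory of $GL_n$ starts from the fact that the characters of
the induced modules $H^0(\lambda)$ do not depend on $p$. There are two
classical explanations. One is Kempf's vanishing theorem \cite[II.4]{Ja}. The
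other is the theorem of Akin, Buchsbaum and Weyman \cite{ABW} that Schur
functors commute with base change. The purpose of this paper is to find out
what becomes of these statements for the supergroup $Q(n)$.

In \cite{Ax2}, Axtell extended the construction of \cite{ABW} to strict
polynomial superfunctors. His Schur superfunctors are indecomposable in the
category attached to $GL(m|n)$, but they usually decompose in the category
$\Pol^\II_d$ attached to $Q(n)$, and he asked for an indecomposable analogue of
type $\II$. In Section \ref{Sec:functor} we attach to each strict partition
$\lambda$ a superfunctor $\hQ_\lambda\subset S^\lambda$, the common kernel of
certain even and odd raising maps. It is a direct sum of copies of one
indecomposable superfunctor. This much is elementary, because $\hQ_\lambda$ is a
variant of the induced modules $H^0(\lambda)$ of Brundan and Kleshchev
\cite{BK1,BK2}. (Mori \cite{Mo} has a related construction for
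Hecke--Clifford superalgebras.) The difficult question is how large these
objects are.

The duals of the modules $H^0(\lambda)$ are the Weyl modules of $Q(n)$, and
their multilinear parts are the Specht supermodules used in the spin
representation theory of symmetric groups \cite{BK1,KS}. Brundan \cite{Br2}
computed the Euler characteristic of the cohomology groups $H^i(\lambda)$. The
higher groups are known to vanish for typical dominant weights in
characteristic zero \cite{Pe}. They also vanish for weights far from the
walls: Galban and Nakano \cite[Sec.~5.2]{GN} prove this when
$\lambda_i-\lambda_{i+1}\ge n+1$ for all $i$, by an argument valid in any
characteristic. But they do not vanish in general, so the Euler characteristic
does not give the character of $H^0(\lambda)$.

Call a sequence of integers {\em sparse} if
\begin{equation}\label{eq:sparse}
\#\{i : |\lambda_i-m|\le r\}\ \le\ r+1
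\qquad\text{for all } m\in p\Z \text{ and all integers } r\ge0.
\end{equation}
Suppose $p>6n$ and $H^0(\lambda)\neq0$. We prove in Theorem \ref{thm:Kempf} that
\[
H^i(\lambda)=0 \text{ for all } i>0
\quad\Longleftrightarrow\quad \lambda \text{ is sparse}.
\]
For example, vanishing holds whenever $\lambda_i-\lambda_{i+1}\ge2$ for all $i$,
however atypical $\lambda$ may be.

Our main result, Theorem \ref{thm:Weyl}, is a {\em Weyl character formula}
for all dominant weights, sparse or not. It states that
\[
\ch H^0(\lambda)\ =\ 2^{\lfloor (h+1)/2\rfloor}\, W_\lambda ,
\]
where $h$ is the number of entries of $\lambda$ prime to $p$. Here $W_\lambda$
is a combination of Hall--Littlewood polynomials at $t=-1$. It has one factor
for each cluster of entries near a multiple of $p$, and each factor is
computed by a recursion independent of $p$ (Definition \ref{def:chi}).

Theorem \ref{thm:poly} gives the same formula for every $n$ when $\lambda$ is a
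partition of $d\le p^2/8$. In this range $\hQ_\lambda$ has the Schur
$Q$-function $Q_\lambda$ as its character if and only if $\lambda$ is sparse.
We also obtain the dimensions of the Specht supermodules in this range, and in
any degree for partitions with fewer than $p/6$ large parts (Corollary
\ref{cor:Specht}).

The proof has three steps. In Section \ref{Sec:cluster} we study a single
cluster. The translation functors and the moves on paired and unpaired entries
used there are adapted from the characteristic zero theory of Brundan
\cite{Br1} and of Gruson and Serganova \cite{GS}. In Section \ref{Sec:vanish}
we first construct a class of induced complexes which is closed, up to
filtration, under tensoring with the dual natural module. We then show that
higher cohomology in this class would have to grow faster under repeated
tensoring than it can.

The bounds $p>6n$ and $d\le p^2/8$ come from the second step. We do not expect
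the constants to be optimal, and the small primes remain open.

\section{Supergroup Preliminaries}

All modules are rational supermodules, and we do not distinguish a module from
its parity shift. We write $2X$ for a direct sum of two copies of $X$, and
$X\sim X'$ if each of $X,X'$ is a direct summand of a finite sum of copies of
the other. Put $\ell=(p-1)/2$.

\subsection{The supergroup $Q(n)$}\label{ss:Qn}
The facts recalled here are from \cite{BK2}. The even subgroup of $G_n=Q(n)$
is $GL_n$. The Lie superalgebra consists of even elements $x$ and odd elements
$\bar x$, for $x\in\mathfrak{gl}_n$, with
\[
[x,\bar y]=\overline{xy-yx},\qquad [\bar x,\bar y]=xy+yx .
\]
Write $e_{ij}$ for the matrix units and $h_i=e_{ii}$. Let $V_n=\k^{n|n}$ be the
natural module and $\one_n$ the trivial module. We write $V$ for $V_n$ when
the rank $n$ is clear. Let $B$ be the lower triangular Borel subgroup.
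Parabolic subgroups will always contain $B$.

A $G_1$-module of weight $a\in\Z$ is a module over $\k[\bar h]/(\bar h^2-a)$.
Let $C(a)$ be the regular module. It is the weight $a$ part of the coordinate
algebra of $G_1$, hence injective, and it is simple if $p\nmid a$. We have
\begin{equation}\label{eq:rankone}
C(a)\otimes V_1\cong 2C(a+1),\qquad C(a)\otimes V_1^*\cong 2C(a-1).
\end{equation}
For $\lambda\in\Z^n$, let $\uu(\lambda)$ be the simple $(G_1)^n$-module of
weight $\lambda$. Its dimension is $2^{\lfloor (h+1)/2\rfloor}$, where $h$ is
the number of entries prime to $p$. Put
$H^i(\lambda)=R^i\Ind_B^{G_n}\uu(\lambda)$.

We call $\lambda$ {\em dominant} if it is weakly decreasing and only multiples
of $p$ are repeated. Then $H^0(\lambda)\neq0$ if and only if $\lambda$ is
dominant. In that case its socle is the simple module $L(\lambda)$ of highest
weight $\lambda$, and every simple module arises in this way.

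The Frobenius twist of the determinant is a one-dimensional module of weight
$(p,\dots,p)$. Tensoring with its powers will be called {\em shifting} by a
multiple of $p$. It commutes with induction.

\subsection{Derived induction}
Let $\D(n)$ be the bounded derived category of $G_n$-modules with finite
dimensional cohomology. Its objects are called {\em complexes of rank $n$}. We
say that a complex {\em is a module} if its cohomology lies in degree zero.
The weights and composition factors of a complex are those of its cohomology.
Its weights {\em lie in} an interval if all their entries do. We put
$\ch X=\sum_i(-1)^i\ch H^i(X)$.

For a complex $M$ over a Levi subgroup, $\RInd M$ denotes its derived induction
from the corresponding parabolic subgroup $P$. For $X\in\D(j)$ and $Y\in\D(k)$,
put
\[
X*Y=\RInd(X\boxtimes Y)\in\D(j+k).
\]
This product is associative. For $\lambda\in\Z^n$, let
$\nabla(\lambda)=C(\lambda_1)*\dots*C(\lambda_n)$. For a finite set $\alpha$ of
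integers, $\nabla(\alpha)$ is formed by listing $\alpha$ in decreasing order.
The tensor identity gives the {\em Leibniz rule}: $(X*Y)\otimes V$ is an
extension of $(X\otimes V)*Y$ and $X*(Y\otimes V)$, and likewise for $V^*$.

By \cite[Sec.~2]{Br2} (see also \cite[Thm.~3.1.1]{GN}), the restriction of
$\RInd M$ to $GL_n$ has a finite filtration with factors
\begin{equation}\label{eq:filt}
\RInd_{P_{\mathrm{ev}}}^{GL_n}
\big(M\otimes\Lambda^j(\mathfrak{gl}_n/\mathfrak p_{\mathrm{ev}})^*\big),
\qquad j\ge0.
\end{equation}
In particular,
\begin{equation}\label{eq:Euler}
\ch\RInd M=\sum_{w} w\Big(\ch M\prod_{a<b}\frac{x_a+x_b}{x_a-x_b}\Big).
\end{equation}
Here the product is over pairs lying in different blocks of the Levi subgroup,
and $w$ runs over the permutations which are increasing on each block. We use
$*$ also for the product on symmetric Laurent polynomials defined by
\eqref{eq:Euler}.

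For weakly decreasing $\mu\in\Z^n$, let $P_\mu$ be the Hall--Littlewood
polynomial at $t=-1$. By \cite[III.(2.2)]{Mac}, it is the $*$-product of the
monomials $(x_1\cdots x_k)^a$, where $a$ runs over the distinct entries of $\mu$
in decreasing order and $k$ is the multiplicity of $a$. For a strict partition
with $l$ parts, $Q_\lambda=2^lP_\lambda$.

Let $X^{[c]}$ be the part of $X\in\D(n)$ on which the first entry of the weight
is $c$. We call this complex over $G_1\times G_{n-1}$ a {\em slice} of $X$.

\begin{lemma}\label{lem:slice}
\begin{itemize}
\item[(i)] If the weights of $M$ lie in $[a,b]$, then so do those of $\RInd M$.
\item[(ii)] Let $M$ be a complex over $G_1\times G_{n-1}$ whose weights have
first entry $c$ and all other entries less than $c$. Then evaluation gives
$(\RInd M)^{[c]}\cong M$.
\item[(iii)] Suppose the weights of $X$ lie in $[a,c]$ and $X^{[c]}$ is as in
{\rm(ii)}. Then there is a natural map $X\to\RInd X^{[c]}$ whose cone has
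weights in $[a,c-1]$.
\end{itemize}
The mirror statements hold for the last entry and lower bounds.
\end{lemma}

\begin{proof}
Let $\rho=(n-1,\dots,0)$. By strong linkage \cite[II.6.13]{Ja}, if the entries of
$\kappa+\rho$ lie in $[a,b+n-1]$, then the weights of the $GL_n$-cohomology of the
line bundle $\kappa$ lie in $[a,b]$. The weights $\kappa$ occurring in
\eqref{eq:filt} are obtained from weights $\mu$ of $M$ by subtracting distinct
positive roots, so $\mu_i\le(\kappa+\rho)_i\le\mu_i+n-1$. This proves (i).

In (ii), the factors with $j\ge1$ have all entries of $\kappa+\rho$ at most
$c+n-2$, so they do not contribute to the slice. For $j=0$, the even complex
$M$ is built by cones from induced modules of $GL_1\times GL_{n-1}$ with the
same bounds on weights. For these the assertion follows from Kempf's theorem.

For (iii), the part of $X$ with first entry less than $c$ is $P$-stable, and the
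quotient is quasi-isomorphic to $X^{[c]}$. Now use adjunction, (i), (ii) and
the $\Si_n$-invariance of the weights.
\end{proof}

If $p\nmid c$ and $X'$ is the restriction of $X^{[c]}$ to $G_{n-1}$, then
\begin{equation}\label{eq:double}
2X^{[c]}\cong C(c)\boxtimes X',
\end{equation}
because $\k[\bar h]/(\bar h^2-c)$ is a nondegenerate Clifford superalgebra.

\begin{lemma}\label{lem:zero}
If $p\nmid a$, then $C(a)*C(a)=0$.
\end{lemma}

\begin{proof}
The only possible weight is $(a,a)$. So $\bar e_{12}$ and $\bar e_{21}$ act as
zero on the cohomology, while their bracket acts as $2a$.
\end{proof}

\subsection{Cores and translation functors}
The {\em core} of $\lambda\in\Z^n$ is the vector $\gamma\in\Z^\ell$ with
\[
\gamma_y=\#\{i:\lambda_i\equiv y\}-\#\{i:\lambda_i\equiv -y\}
\qquad(1\le y\le\ell),
\]
where congruences are modulo $p$. The scalars by which Sergeev's central
elements act on $L(\lambda)$ determine, and are determined by, the core of
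$\lambda$ \cite[Sec.~8]{BK2}. Hence every complex is a direct sum of components
whose composition factors have a fixed core.

A central element acts on the local sections of an induced sheaf through its
Harish-Chandra projection to the Levi subgroup. Therefore, if $X$ and $Y$ have
cores $\gamma$ and $\gamma'$, then $X*Y$ has core $\gamma+\gamma'$ (compare the
linkage principle of \cite{Br2}).

The {\em radius} of a complex is the least $r\ge0$ such that its weights lie in
$[-r,r]$. Let $\delta_1,\dots,\delta_\ell$ be the standard basis of $\Z^\ell$, and
put $\delta_0=0$. Suppose $X$ has core $\gamma$ and radius less than $\ell$. For
$0\le y<\ell$, let
\begin{align*}
F_yX&=\text{the component of $X\otimes V$ with core }\gamma+\delta_{y+1}-\delta_y,\\
E_yX&=\text{the component of $X\otimes V^*$ with core }\gamma-\delta_{y+1}+\delta_y,
\end{align*}
and extend additively. Since $L(\mu)$ embeds in $H^0(\nabla(\mu))$, the Leibniz
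rule shows that
\[
X\otimes V=\bigoplus_yF_yX,\qquad X\otimes V^*=\bigoplus_yE_yX,
\]
and that $F_yX=E_yX=0$ when $y$ exceeds the radius of $X$. These functors are
exact and satisfy the Leibniz rule. On a factor $C(a)$, the functor $F_y$ acts
by \eqref{eq:rankone} if $a\in\{y,-y-1\}$, and $E_y$ does so if
$a\in\{y+1,-y\}$. They kill the other $C(a)$.

\section{The Schur Superfunctors of Type $\II$}\label{Sec:functor}

In this section, we define the superfunctors $\hQ_\lambda$. We then express
the weight spaces of induced complexes in terms of cohomology.

\subsection{Definition and indecomposability}
An object of $\Pol^\II_d$ is evaluated on superspaces with an odd automorphism
$J$, the action of a Clifford generator \cite{Ax1}. For $k\ge1$, there are natural
transformations
\begin{align*}
D^{(k)}&:S^a\otimes S^b\to S^a\otimes S^k\otimes S^{b-k}\to S^{a+k}\otimes S^{b-k},\\
\bar D&:S^a\otimes S^b\to S^a\otimes S^1\otimes S^{b-1}
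\xrightarrow{1\otimes J\otimes1}S^a\otimes S^1\otimes S^{b-1}\to S^{a+1}\otimes S^{b-1},
\end{align*}
in which the unlabelled maps are comultiplication and multiplication.

\begin{definition}
Let $\lambda$ be a strict partition with $l$ parts. The superfunctor
$\hQ_\lambda\subset S^\lambda=S^{\lambda_1}\otimes\dots\otimes S^{\lambda_l}$ is the
common kernel of the maps $D^{(k)}$ and $\bar D$, applied to all pairs of
adjacent factors.
\end{definition}

The definition makes sense over $\Z[1/2]$. The kernel there is a pure
sublattice, so its base change to $\k$ is a subfunctor
$\hQ_\lambda^\circ\subset\hQ_\lambda$. By Sergeev's description of polynomial
representations in characteristic zero \cite{Se}, the character of
$\hQ^\circ_\lambda$ is $Q_\lambda$. We say that $\hQ_\lambda$ {\em commutes with
base change} if $\hQ_\lambda^\circ=\hQ_\lambda$.

Let $n\ge l$, and let $A=S(V_n)^{\otimes l}$ be the algebra of polynomial
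functions in the first $l$ rows of $G_n$. It is a module over $G_l\times G_n$.
The maps $D^{(k)}$ and $\bar D$ generate the action of the distributions of the
unipotent radical of $B\subset G_l$. Hence
\begin{equation}\label{eq:kernel}
\hQ_\lambda(V_n)=H^0(G_l,\nabla(\lambda)\otimes A)=H^0(\nabla(\lambda)*\one_{n-l}),
\end{equation}
where the second equality is a case of Lemma \ref{lem:compare} below.

\begin{proposition}\label{prop:indecomp}
Let $h$ be the number of parts of $\lambda$ prime to $p$. Each of $\hQ_\lambda$ and
$\hQ_\lambda^\circ$ is a sum of $2^{\lfloor h/2\rfloor}$ copies of an indecomposable
superfunctor, whose value at $V_n$ has simple socle $L(\lambda)$ for all $n\ge l$.
\end{proposition}

\begin{proof}
Extend $J$ to a derivation on each factor of $S^\lambda$. These odd endomorphisms
preserve both subfunctors, and they generate a Clifford superalgebra for a form
of rank $h$. The weight space of weight $\lambda$ in either subfunctor is its regular
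module. Write $1$ as a sum of $2^{\lfloor h/2\rfloor}$ conjugate primitive even
idempotents. In each resulting summand, the $\lambda$-weight space is an
indecomposable injective $(G_1)^l$-module, so it has simple socle. By
\eqref{eq:kernel} and Frobenius reciprocity, every nonzero $G_n$-submodule meets this
weight space. So each summand has simple socle.
\end{proof}

\subsection{Weight spaces of induced complexes}
For a composition $\nu$, the $\nu$-weight space of $A$ with respect to $G_n$ is
$S^\nu(V_l^*)$. For $X\in\D(l)$, put
\[
\Phi^\nu(X)=R\Gamma\big(G_l,\ X\otimes S^\nu(V_l^*)\big),
\]
where $R\Gamma$ denotes derived invariants. Up to isomorphism, this depends only
on the multiset of nonzero entries of $\nu$. Call $X$ {\em positive} if its
weights lie in $[1,\infty)$.

\begin{lemma}\label{lem:compare}
For positive $X\in\D(l)$ and $n\ge l$, the inclusion $A\subset\k[G_n]$ induces an
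isomorphism $R\Gamma(G_l,X\otimes A)\cong X*\one_{n-l}$. Thus
$(X*\one_{n-l})_\nu\cong\Phi^\nu(X)$.
\end{lemma}

\begin{proof}
First let $X=C(a)$ with $a\ge1$. By \eqref{eq:filt} and Bott's vanishing theorem
for $\Omega^j(a)$ on projective space, $C(a)*\one_{n-1}$ is a module. By
\eqref{eq:Euler}, its character is $Q_{(a)}=\ch S^a(V_n)$. So the injective map
$S^a(V_n)\to C(a)*\one_{n-1}$ is an isomorphism.

Next let $X=C(a)*X'$, where the lemma holds for $X'$. Let $P$ have Levi subgroup
$G_1\times G_{n-1}$. It stabilizes a subspace $R_1$ of dimension $1|1$ in the
space $R=V_n^*$ of row vectors. The additive supergroup $U=R_1^{\,l-1}$ acts
freely by translation on $R^{\,l-1}$. Its Hochschild complex
\[
S(V_n)^{\otimes(l-1)}\otimes\k[U]^{\otimes\bullet}
\]
is therefore a resolution of $S(V_{n-1})^{\otimes(l-1)}$, equivariant for
$P\times G_{l-1}$.

Tensor this resolution with $C(a)$ and apply $\RInd_P^{G_n}$. Each
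$C(a)\otimes\k[U]^{\otimes k}$ is a sum of modules $C(b)$ with $b\ge1$. By the
first case and the tensor identity, we obtain
\[
C(a)*S(V_{n-1})^{\otimes(l-1)}\ \cong\ R\Gamma(G_1\ltimes U,\ C(a)\otimes A).
\]
On the right, $U$ acts by adding multiples of the first row to the other rows,
that is, as the unipotent radical of a parabolic subgroup of $G_l$. Applying
$R\Gamma(G_{l-1},X'\otimes-)$ gives $X*\one_{n-l}\cong R\Gamma(G_l,X\otimes A)$. These
identifications commute with evaluation at the identity, so they give the map
in the statement. By induction, the lemma holds for all $\nabla(\mu)$ with
positive entries.

Finally, let $T(X)$ be the cone of that map. On modules it lies in degrees
$\ge-1$. Suppose $i$ is minimal such that $H^iT(L(\mu))\ne0$ for some positive
$L(\mu)$. The cone $Y$ of $L(\mu)\to\nabla(\mu)$ is positive and lies in degrees
$\ge0$, so $H^{i-1}T(Y)=0$. Since $T(\nabla(\mu))=0$, this is a contradiction.
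\end{proof}

\section{Clusters}\label{Sec:cluster}

In this section, we study complexes whose weights are close to a single
multiple of $p$. After shifting, we may take this multiple to be zero.

\subsection{Standard complexes}

\begin{definition}
A {\em standard complex} is a product
\[
X=\nabla(\alpha)*Z*\nabla(-\beta),
\]
where $\alpha,\beta\subset\{1,\dots,\ell\}$ and the {\em center} $Z$ is a complex
of radius zero and of any rank $z\ge0$. A position $y\ge1$ is {\em paired} if it
lies in both $\alpha$ and $\beta$, {\em unpaired} if it lies in exactly one of
them, and {\em empty} otherwise. We put $r(X)=\max(\alpha\cup\beta\cup\{0\})$.
\end{definition}

By Lemma \ref{lem:slice}(i), the radius of $X$ is at most $r(X)$.

\begin{lemma}\label{lem:single}
Let $Y$ be a module of radius less than $x$, where $1\le x\le\ell$. Then $C(x)*Y$
and $Y*C(-x)$ are modules.
\end{lemma}

\begin{proof}
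By Lemma \ref{lem:slice}, the higher cohomology of $C(x)*Y$ has radius less than
$x$. So its composition factors have $\gamma_x=0$. But all composition factors of
$C(x)*Y$ have $\gamma_x=1$. The other case is symmetric.
\end{proof}

\begin{lemma}\label{lem:moves}
Let $X$ be standard with $r(X)<\ell$, and let $1\le y<\ell$.
\begin{itemize}
\item[(i)] If exactly one of $y,y+1$ is unpaired, then one of $E_y,F_y$ sends $X$ to
$2X'$, where $X'$ is obtained by interchanging $y$ and $y+1$ in both $\alpha$ and $\beta$.
\item[(ii)] If $y,y+1$ are both paired or both empty, then $F_yX=0$. If one is paired and
the other empty, then $F_yX=2X'$, where $X'$ is obtained by raising the entry
$y$ or $-y-1$ by one.
\item[(iii)] If $1$ is paired, then $F_0X=2X'$, where $X'$ is obtained by deleting
$C(-1)$ and replacing $Z$ by $Z*C(0)$.
\item[(iv)] If $1$ is empty, then $F_0X=0$ when $z=0$. When $z>0$ we have $2F_0X=X'$,
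where $X'$ is obtained by replacing $Z$ by $C(1)*Z'$, and $Z'$ is the
restriction of $(Z\otimes V)^{[1]}$ to $G_{z-1}$.
\end{itemize}
In each case $X'$ is standard and has an unpaired position.
\end{lemma}

\begin{proof}
Apply the Leibniz rule. A term which repeats a nonzero entry vanishes by Lemma
\ref{lem:zero}, and in each case at most one term remains. For example, let
$y\in\alpha\setminus\beta$. If $y+1$ is empty, then $F_y$ raises $y$. If $y+1$ is
paired, then raising $y$ gives zero, and $F_y$ raises $-y-1$.

For (iv), the cone of $Z\otimes V\to\RInd(Z\otimes V)^{[1]}$ has radius zero and
core $\delta_1$, so it is zero. Now use \eqref{eq:double}.
\end{proof}

The proof of (i) uses only that $E_y$ and $F_y$ kill the center. So (i) remains
true for any center of radius less than $y$.

\subsection{The local vanishing theorem}

\begin{theorem}\label{thm:local}
Let $X$ be a standard complex of rank $k-2$, and let $Y=H^i(X)$ for some $i$. If
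$r(X)<x<\ell$ and $k\le x+1$, then $C(x)*Y*C(-x)$ is a module. Consequently,
\[
H^i\big(C(x)*X*C(-x)\big)=C(x)*H^i(X)*C(-x).
\]
\end{theorem}

\begin{proof}
The second assertion follows from the first, applied to all $i$. We use induction
on $k$, and put $W=C(x)*Y*C(-x)$.

\smallskip
{\em Case 1: $X$ has an unpaired position.} Let $y$ be the largest one. We argue by
downward induction on $y$. By symmetry, assume $y\in\alpha$.

If $y=x-1$, then $X=C(x-1)*X'$ with $r(X')<x-1$. By Lemma \ref{lem:single},
$Y=C(x-1)*Y'$ with $Y'=H^i(X')$. Consider
\[
W'=C(x)*\big(C(x-1)*Y'*C(1-x)\big).
\]
The inner product has rank $k-1\le x$, so it is a module by induction. Hence $W'$
is a module by Lemma \ref{lem:single}. Since $E_{x-1}W'=2W$, so is $W$.

If $y<x-1$, let $X'$ be obtained by interchanging positions $y$ and $y+1$. Then
$W'=C(x)*H^i(X')*C(-x)$ is a module by the downward induction. Lemma
\ref{lem:moves}(i) gives $E_yX'=2X$, and hence $E_yW'=2W$.

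\smallskip
{\em Case 2: $X$ has no unpaired position.} It suffices to show that $W\otimes V$ is a
module. It is built by extensions from copies of the complexes
\[
C(x+1)*Y*C(-x),\qquad C(x)*Y*C(1-x),\qquad C(x)*F_yY*C(-x)\quad(0\le y<x).
\]
The first is a module by two applications of Lemma \ref{lem:single}. So is the
second, if $x\ge2$ and $x-1$ is empty. If $x=1$, then $X$ has rank zero, and the
second complex is a sum of copies of the module $C(1)*C(0)$. If $x-1$ is paired,
then by induction $Y=C(x-1)*Y'*C(1-x)$ for some $Y'$, and the second complex is
zero by Lemma \ref{lem:zero}.

For the third complex, Lemma \ref{lem:moves} shows that either $F_yY=0$ or
$F_yY\sim H^i(X')$, where $X'$ is standard and has an unpaired position. If
$r(X')<x$, then Case 1 applies. Otherwise $X'=C(x)*X''$ with $r(X'')<x$. Then
$H^i(X')=C(x)*H^i(X'')$, and the third complex is zero.
\end{proof}

Write $k_r(X)=z+|\alpha\cap[1,r]|+|\beta\cap[1,r]|$. Call a complex $X$ {\em full}
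if $\ch H^0(X)=\ch X$.

\begin{proposition}\label{prop:criterion}
Let $X$ be standard with $r(X)<\ell$, and suppose that its center is a nonzero module
of rank $z\le1$. The following are equivalent:
{\rm(a)} $X$ is a module; {\rm(b)} $X$ is full; {\rm(c)} $k_r(X)\le r+1$ for all $r\ge0$.
\end{proposition}

\begin{proof}
If (c) holds, build $X$ from the center outward, using Lemma \ref{lem:single} and
Theorem \ref{thm:local}. This gives (a), and (a) implies (b).

Characters determine composition multiplicities, so the exact functors $E_y$
and $F_y$ preserve fullness. By Lemma \ref{lem:slice}(ii), so does deleting the
factor $C(\max\alpha)$ or the factor $C(-\max\beta)$. Suppose that (b) does not imply
(c). Then there is a full complex $X$ as in the statement with $r(X)\le r<\ell$
and rank at least $r+2$. Choose $r$ minimal. Then $r\ge1$.

No such $X$ has an unpaired position. Otherwise we could move the largest one to
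position $r$ by Lemma \ref{lem:moves}(i) and delete it, which would decrease $r$.
Lemma \ref{lem:moves}(ii) now shows that $1,\dots,r$ are all paired or all empty.
They are paired, since the rank is at least $3$. If $z=0$, then Lemma
\ref{lem:moves}(iii) creates an unpaired position, which is impossible.

If $z=1$, apply Lemma \ref{lem:moves}(iii) and delete all the outer factors. We
find that $Z*C(0)$ is full. But its character is zero by \eqref{eq:Euler}, while
its $H^0$ contains the trivial module. This is a contradiction.
\end{proof}

\subsection{The character of a cluster}
A {\em cluster} is a weakly decreasing finite sequence $\kappa$ of integers in which
only $0$ may be repeated. We define $\alpha$, $\beta$, $z$ and the unpaired
positions of $\kappa$ as above. Let $\varepsilon_j$ be the $j$-th unit vector.

For $y\ge1$, let $\iota_y^{\pm}\kappa$ be obtained by increasing by one the absolute
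value of every entry of absolute value at least $y$, and then inserting $\pm y$.
Extend this linearly to the polynomials $P_\kappa$, by
$\iota_y^\pm P_\kappa=P_{\iota_y^\pm\kappa}$.

\begin{definition}\label{def:chi}
For a cluster $\kappa$ of length $k$, define $\chi(\kappa)$ by $\chi(\emptyset)=1$ and
the following rules.
\begin{itemize}
\item[(R1)] If $\kappa$ has an unpaired position, let $y$ be the largest one, and write
$\kappa=\iota_y^\pm\kappa'$. Then $\chi(\kappa)=\iota_y^\pm\chi(\kappa')$.
\item[(R2)] If $\kappa\neq\emptyset$ has no unpaired position, then
\[
(x_1+\dots+x_k)\,\chi(\kappa)=\sum_j c_j\,\chi(\kappa+\varepsilon_j),
\]
summing over those $j$ for which $\kappa+\varepsilon_j$ is a cluster. Here $c_j=\frac12$
if $\kappa_j=-1$ and $\kappa$ has a zero entry, and $c_j=1$ otherwise.
\end{itemize}
\end{definition}

The recursion terminates, since (R1) shortens a cluster and every cluster on the
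right of (R2) has an unpaired position. The next proposition, applied with $p$
large, shows that $\chi(\kappa)$ is always a rational combination of the $P_\mu$ with
$\mu$ a cluster. So the rules make sense.

\begin{proposition}\label{prop:chi}
Let $\kappa$ be a cluster with entries of absolute value less than $\ell$, of which $h$
are nonzero. Let $Z$ be a module of radius zero and rank $z$. Then
\[
\ch H^0\big(\nabla(\alpha)*Z*\nabla(-\beta)\big)=2^h\,(\dim Z)\,\chi(\kappa).
\]
\end{proposition}

\begin{proof}
Denote the complex by $X(\kappa,Z)$. Its character is $2^h(\dim Z)P_\kappa$. By
triangularity, the character of any module of radius $r\le\ell$ and core $\gamma$ is
a combination of the $P_\mu$, where $\mu$ runs over the clusters with core $\gamma$
and entries in $[-r,r]$. We now follow the recursion.

Consider (R1). If $y$ exceeds the absolute values of the entries of $\kappa'$, use
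Lemma \ref{lem:single}. In general, the functor of Lemma \ref{lem:moves}(i) sends
$X(\iota^\pm_{y+1}\kappa',Z)$ to $2X(\iota_y^\pm\kappa',Z)$. On characters it sends
$\iota^\pm_{y+1}P_\mu$ to $2\iota^\pm_yP_\mu$ for every $\mu$ occurring in $\chi(\kappa')$,
because $\mu$ and $\kappa'$ have the same unpaired positions. Downward induction on
$y$ gives the result.

For (R2), decompose $H^0(X(\kappa,Z))\otimes V$ by Lemma \ref{lem:moves}, and recall
that $\ch V=2\sum x_i$. The terms from (ii) give $c_j=1$. So does the term from (iv),
since $\dim Z'=2\dim Z$ and $h$ increases by one.

In (iii), $h$ decreases by one, and for computing $H^0$ we may replace the center
by $H^0(Z*C(0))$. If $z=0$, this has dimension $2\dim Z$, so $c_j=1$. Let $z\ge1$. On a
module of radius zero the root subgroups act trivially, so all the $\bar h_i$ act
by a single operator of square zero. Conversely, any such operator defines a
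module. Evaluation therefore identifies $H^0(Z*C(0))$ with the kernel of
$\bar h_z-\bar h_{z+1}$ on $Z\boxtimes C(0)$. This space is free over the exterior
algebra on that operator, so the kernel has dimension $\dim Z$. Thus $c_j=\frac12$.
\end{proof}

\begin{example}\label{ex:chi}
For $\kappa=(1,0,-1)$ the rules give
$(x_1+x_2+x_3)\chi(\kappa)=P_{(2,0,-1)}+\frac12P_{(1,0,0)}$. In this way one finds
\begin{gather*}
\chi(1,0,-1)=P_{(1,0,-1)}+\tfrac12,\qquad
\chi(1,0,0,-1)=P_{(1,0,0,-1)}-\tfrac12,\\
\chi(2,1,-1,-2)=P_{(2,1,-1,-2)}+\tfrac12 .
\end{gather*}
The first two, when doubled, are the characters of the derived subalgebras of
$\mathfrak q(3)$ and $\mathfrak q(4)$, of dimensions $17$ and $31$.
\end{example}

\section{Vanishing Theorems}\label{Sec:vanish}

In this section, we show that no new cohomology appears when clusters at
different multiples of $p$ are multiplied together. From now on $p\ge7$, and
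\[
s=\lfloor p/6\rfloor,\qquad\text{so that}\quad 3s\le\ell .
\]
For $m\in p\Z$, the interval $[m-s,m+s]$ is called the {\em window} at $m$.

\subsection{Stable modules}
For a complex $Y$ of radius at most $s$ and a finite set $\sigma$ of integers greater
than $s$, put
\[
Y\langle\sigma\rangle=\nabla(\sigma)*Y*\nabla(-\sigma).
\]
In the next definition, $a$ is the number of entries which may later enter the
window from above.

\begin{definition}
Let $a,j\ge0$ with $a+j\le s$. A module $Y$ of rank $j$ and radius at most $s$ is
{\em $a$-stable} if $Y\langle\sigma\rangle$ is a module for every set
$\sigma\subset[s+1,\ s+2a+j-1]$ with $|\sigma|\le a$.
\end{definition}

The elements of such a set $\sigma$ are at most $3s-1<\ell$.

\begin{lemma}\label{lem:initial}
Let $X$ be standard of rank $j$ with $r(X)\le s$. If $a+j\le s$, then every $H^i(X)$ is
$a$-stable. In particular, this holds for the trivial module of rank zero.
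\end{lemma}

\begin{proof}
If $x$ is the $t$-th smallest element of $\sigma$, then $j+2t\le s+t\le x$. So
Theorem \ref{thm:local} applies to the elements of $\sigma$ in increasing order.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $Y$ be $a$-stable of rank $j$.
\begin{itemize}
\item[(i)] For $y<s$, the module $E_yY$ is $a$-stable.
\item[(ii)] If $j\ge1$, then $E_sY$ is the derived induction of its slice with last
entry $-s-1$. The restriction $Y^-$ of this slice to $G_{j-1}$ is $a$-stable.
\item[(iii)] If $a\ge1$, then $C(s)*Y$ is an $(a-1)$-stable module.
\end{itemize}
\end{lemma}

\begin{proof}
The weights of $Y\otimes V^*$ lie in $[-s-1,s]$, and at most one entry is $-s-1$.
For $y<s$, the module $E_yY$ has $\gamma_{s+1}=0$, so its radius is at most $s$. Since
$(E_yY)\langle\sigma\rangle=E_y(Y\langle\sigma\rangle)$, we obtain (i).

The other parts use the following observation. Let $Y'$ have radius at most $s$,
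let $\sigma\subset[s+1,\ell-2]$, and put $\sigma^+=\{x+1:x\in\sigma\}$. Then
\begin{equation}\label{eq:push}
\nabla(\sigma^+)*Y'*C(-s-1)*\nabla(-\sigma^+)\text{ is a module}
\quad\Longrightarrow\quad Y'\langle\sigma\rangle\text{ is a module}.
\end{equation}
Indeed, by Lemma \ref{lem:moves}(i), the exact functors $E_{s+1},E_{s+2},\dots$ move the
unpaired entry outward past all the pairs. Each pair moves inward by one. We
then remove the unpaired entry by taking a slice.

For (ii), the cone of the map from $E_sY$ to the induction of its slice has radius
at most $s$ and $\gamma_{s+1}=-1$. So it is zero, and $2E_sY=Y^-*C(-s-1)$. Let
$\sigma\subset[s+1,s+2a+j-2]$ with $|\sigma|\le a$. Then $Y\langle\sigma^+\rangle$ is a
module, and hence so is
\[
2E_s(Y\langle\sigma^+\rangle)=\nabla(\sigma^+)*Y^-*C(-s-1)*\nabla(-\sigma^+).
\]
Now apply \eqref{eq:push}.

For (iii), let $\sigma\subset[s+1,s+2a+j-2]$ with $|\sigma|\le a-1$. Apply $E_s$ to the
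module $Y\langle\sigma^+\cup\{s+1\}\rangle$. The term in which $E_s$ acts on $Y$ vanishes
by (ii) and Lemma \ref{lem:zero}. What remains is twice
\[
\nabla(\sigma^+)*\big(C(s)*Y\big)*C(-s-1)*\nabla(-\sigma^+),
\]
and \eqref{eq:push} applies again. The case $\sigma=\emptyset$ shows that $C(s)*Y$ is a
module.
\end{proof}

\subsection{Admissible modules}
Let $\Gamma$ be either $p\Z$ or $p\Z_{>0}$. We use only the windows at elements of
$\Gamma$.

\begin{definition}
A module $M_1\boxtimes\dots\boxtimes M_t$ over a Levi subgroup is an {\em admissible
product} if the following hold.
\begin{itemize}
\item[(a)] Each $M_i$ is either $C(b)$, for a point $b$ outside the windows, or the
shift by some $m\in\Gamma$ of an $a$-stable module, where $a$ is the sum of the ranks
of $M_1,\dots,M_{i-1}$.
\item[(b)] The points and windows of the factors are distinct and in decreasing order.
\item[(c)] For each $m\in\Gamma$, the factors in or above the window at $m$ have total
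rank at most $s$.
\end{itemize}
A module is {\em admissible} if it is a direct summand of a finite sum of copies
of an admissible product.
\end{definition}

\begin{proposition}\label{prop:closed}
If $M$ is admissible, then $(\RInd M)\otimes V^*$ is an iterated extension of complexes
$\RInd M'$ with $M'$ admissible. If the weights of $M$ lie in $[u,v]$, then those of
each $M'$ lie in $[u-1,v]$.
\end{proposition}

\begin{proof}
All the operations below are additive functors of $M$, so we may assume that $M$ is
an admissible product. By the Leibniz rule, we must consider the effect of
tensoring one factor with $V^*$.

A factor $C(b)$ becomes $2C(b-1)$. If the next factor is at the point $b-1$, the
induced complex is zero by Lemma \ref{lem:zero}. If $b-1$ is the top of a window, we
merge $C(b-1)$ with the factor in that window by Lemma \ref{lem:stable}(iii). When
the window is unoccupied, we use the factor of rank zero from Lemma
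\ref{lem:initial}. In the remaining cases the product is already admissible.

A factor in the window at $m$ splits according to the functors $E_y$. For $y<s$, use
Lemma \ref{lem:stable}(i). For $y=s$, Lemma \ref{lem:stable}(ii) allows us to replace
the factor by its slice. This is a summand of the outer product of the shift of
$Y^-$ with $C(m-s-1)$. The point $m-s-1$ lies outside the windows. If it is already
occupied, the induced complex is zero.

Condition (c) is preserved in every case. The bound on weights follows from Lemma
\ref{lem:slice}(i).
\end{proof}

\subsection{Vanishing in small rank}

\begin{theorem}\label{thm:rational}
Let $\Gamma=p\Z$ and $n\le s$. If $M$ is admissible of rank $n$, then $\RInd M$ is a module.
\end{theorem}

\begin{proof}
Put $X=\RInd M$. By Proposition \ref{prop:closed}, $X\otimes(V^*)^{\otimes N}$ is an
iterated extension of complexes $\RInd M'$, where $M'$ runs over a finite family
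$\mathcal M_N$ of admissible modules whose weights have size $O(N)$. We estimate their
characters at positive real points. The constants $c_1,c_2$ below do not depend
on $N$ or $M'$.

Let $K=2\cdot n!\cdot2^{n^2}$. Call $\eta\in\mathbb R_{>0}^n$ {\em steep} if
$\eta_i\ge K\eta_{i+1}$ for all $i$. We claim that, for steep $\eta$,
\begin{equation}\label{eq:lower}
(\ch\RInd M')(\eta)\ \ge\ \tfrac12(\ch M')(\eta).
\end{equation}
The identity term of \eqref{eq:Euler} is at least $(\ch M')(\eta)$. In a weight of $M'$,
the entries of each block exceed those of all later blocks. So any other $w$
multiplies the value of each monomial by at most $K^{-1}$. Each fraction in
\eqref{eq:Euler} has absolute value at most $2$, and \eqref{eq:lower} follows.
Summing over $\mathcal M_N$ gives
\begin{equation}\label{eq:total}
\sum_{M'\in\mathcal M_N}(\ch M')(\eta)\ \le\ 2\,(\ch X)(\eta)\,v(\eta)^N,
\qquad v(\eta)=2\sum_i\eta_i^{-1}.
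\end{equation}

Fix $\xi$ with $\xi_i\ge4K\xi_{i+1}$ for all $i$. The total cohomology of a line bundle
$\kappa$ on the flag variety of $GL_n$ has dimension $O((1+|\kappa|)^{n^2})$. Its weights
are bounded above by $(\kappa+\rho)^+-\rho$, where $+$ denotes the decreasing
rearrangement. For the weights $\kappa$ occurring in \eqref{eq:filt}, this bound is at
a bounded distance from the corresponding weight of $M'$, because windows have
bounded length. Hence
\begin{equation}\label{eq:upper}
\sum_q\big(\ch H^q(\RInd M')\big)(\xi)\ \le\ c_1(N+1)^{n^2}(\ch M')(\xi).
\end{equation}

Suppose $\RInd M'$ is not a module. Then either some block has rank at least two,
or some weight $\mu$ of $M'$ has $\mu_i-\mu_{i+1}<n$ for some $i$. For otherwise all the
weights in \eqref{eq:filt} are weakly decreasing, and Kempf's theorem applies. In
both cases there is an index $i$ such that
\[
|\mu_i-\mu_{i+1}|\le p\qquad\text{for every weight $\mu$ of $M'$.}
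\]
Let $\eta^{(i)}$ be obtained from $\xi$ by halving $\xi_i$ and doubling $\xi_{i+1}$. It is
steep, and
\[
v(\eta^{(i)})<v(\xi),\qquad (\ch M')(\xi)\le2^p\,(\ch M')(\eta^{(i)}).
\]
Combining this with \eqref{eq:upper} and \eqref{eq:total}, we obtain for $q>0$
\[
(\ch H^q(X))(\xi)\ v(\xi)^N\ \le\ c_2(N+1)^{n^2}\sum_{i=1}^{n-1}v(\eta^{(i)})^N .
\]
Letting $N\to\infty$ gives $H^q(X)=0$.
\end{proof}

\subsection{Vanishing for polynomial representations}

\begin{theorem}\label{thm:polyvanish}
Let $\Gamma=p\Z_{>0}$, and let $M$ be admissible, positive and homogeneous of degree
$d$. Let $\nu$ be a composition of $d$. If $d\le p^2/8$ or $\nu=(1^d)$, then
$\Phi^\nu(\RInd M)$ has no cohomology in positive degrees.
\end{theorem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. We may assume that $M$ is an
admissible product, of rank $l$. Put $X=\RInd M$.

Suppose some $\nu_i$ is prime to $p$. Then $S^{\nu_i}(V^*)$ is a summand of
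$S^{\nu_i-1}(V^*)\otimes V^*$. So $\Phi^\nu(X)$ is a summand of $\Phi^{\nu'}(X\otimes V^*)$, where
$\nu'=\nu-\varepsilon_i$. Apply Proposition \ref{prop:closed}. The induction hypothesis
covers the positive terms. Every other term is a summand of copies of $X'*C(0)$,
where $X'$ is induced from a positive admissible module of rank $l-1$. We claim that
\[
\Phi^{\nu'}(X'*C(0))\cong\Phi^{\nu'}(X').
\]
By Frobenius reciprocity, the left side is the cohomology of the parabolic
subgroup with Levi factor $G_{l-1}\times G_1$, with coefficients in
$(X'\boxtimes C(0))\otimes S^{\nu'}(V_l^*)$. The weights of $S^{\nu'}(V_l^*)$ have last entry
$\le0$, and the nonconstant monomials on the unipotent radical have last entry $<0$.
So the part of the Hochschild complex of the radical with last entry zero reduces
to $(X'\otimes S^{\nu'}(V_{l-1}^*))\boxtimes C(0)$. Since $C(0)$ is the injective hull of the
trivial $G_1$-module, the claim follows, and the induction hypothesis applies.

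Now suppose every $\nu_i$ is divisible by $p$, so that $d\le p^2/8$. After discarding
zeros, $\nu$ has $t\le p/8$ entries, and so $t\le s$. If $l>t$, then Lemma
\ref{lem:compare} identifies $\Phi^\nu(X)$ with the weight space of $X$ for
$(\nu,0^{l-t})$. This is zero because $X$ is positive.

If $l\le t$, then $\Phi^\nu(X)$ is a weight space of $X*\one_{t-l}$. The product of the
factors $C(b)$ with $1\le b\le s$ and of $\one_{t-l}$ is a standard complex. It is a module
by Lemma \ref{lem:single}, and it is stable by Lemma \ref{lem:initial}. Thus
$X*\one_{t-l}$ is induced from a module of rank $t$ which is admissible for $\Gamma=p\Z$.
Theorem \ref{thm:rational} completes the proof.
\end{proof}

\section{Formal Characters}\label{Sec:char}

In this section, we deduce the results stated in the introduction. Let
$\lambda\in\Z^n$ be dominant. Cut it into consecutive blocks: the entries lying in one
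window form a block, and each remaining entry is a block by itself. The block in
the window at $m$ has the form $(m+\kappa_1,\dots,m+\kappa_k)$ for a cluster $\kappa$.

\subsection{The Weyl character formula}

\begin{definition}
Let $W_\lambda$ be the $*$-product, taken in the order of the blocks, of $x_1^b$ for each
entry $b$ outside the windows and of $(x_1\cdots x_k)^m\chi(\kappa)$ for each occupied window.
\end{definition}

Thus $W_\lambda$ is obtained from $P_\lambda$ by substituting the expansion of $\chi(\kappa)$ for
each cluster. If $\kappa$ has no negative entry, then $\chi(\kappa)=P_\kappa$ by Lemma
\ref{lem:single}. If $\kappa$ satisfies condition (c) of Proposition
\ref{prop:criterion}, the same holds by that proposition.

\begin{theorem}[Weyl Character Formula]\label{thm:Weyl}
Let $p>6n$, and let $\lambda\in\Z^n$ be dominant. Then
\[
\ch H^0(\lambda)=\dim\uu(\lambda)\cdot W_\lambda .
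\]
Moreover, let $P$ be the parabolic subgroup defined by the blocks of $\lambda$, and let
$H^i_L(\lambda)$ be the cohomology computed in its Levi subgroup $L$. Then for all $i\ge0$
and $q>0$,
\[
H^i(\lambda)\cong\Ind_P^{G_n}H^i_L(\lambda),\qquad R^q\Ind_P^{G_n}H_L^i(\lambda)=0 .
\]
\end{theorem}

\begin{proof}
The outer product of the modules $\uu(\lambda_i)$ is a sum of copies of $\uu(\lambda)$. Its
derived induction to $L$ is an outer product of modules $C(b)$ and of shifted standard
complexes. By the K\"unneth formula and Lemma \ref{lem:initial}, each $H^i_L(\lambda)$ is
therefore a summand of a sum of admissible products. Theorem \ref{thm:rational} gives
the vanishing of $R^q\Ind$, and the isomorphism follows by transitivity of induction.

The center of each standard complex is a product of copies of $\one_1$, and its $H^0$ is
the trivial module. So the character formula follows from Proposition \ref{prop:chi}
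and \eqref{eq:Euler}.
\end{proof}

\begin{theorem}[Kempf Vanishing]\label{thm:Kempf}
Let $p>6n$, and let $\lambda\in\Z^n$ be dominant. The following are equivalent:
\begin{itemize}
\item[(i)] $H^i(\lambda)=0$ for all $i>0$;
\item[(ii)] $\displaystyle\ch H^0(\lambda)=\dim\uu(\lambda)\sum_{w\in\Si_n}
w\Big(x^\lambda\prod_{i<j}\frac{x_i+x_j}{x_i-x_j}\Big)$;
\item[(iii)] $\lambda$ is sparse.
\end{itemize}
\end{theorem}

\begin{proof}
If $\lambda$ is sparse, then $H_L^i(\lambda)=0$ for $i>0$ by Proposition \ref{prop:criterion},
and Theorem \ref{thm:Weyl} gives (i). By \eqref{eq:Euler}, (i) implies (ii).

Assume (ii), which says that $\RInd\uu(\lambda)$ is full. The sum in (ii) is zero if
$\lambda$ has a repeated entry, so $\lambda$ is strictly decreasing. Suppose \eqref{eq:sparse}
fails for $(m,r)$. Then $r\le n-2<\ell$. Delete the entries outside $[m-r,m+r]$ by taking
slices, and shift by $-m$. The result is a full standard complex, in contradiction with
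Proposition \ref{prop:criterion}.
\end{proof}

\begin{example}
Let $n=3$ and $\lambda=(p+1,p,p-1)$, with $p\ge19$. By Example \ref{ex:chi},
\[
\ch H^0(\lambda)=2P_\lambda+(x_1x_2x_3)^p .
\]
So the Weyl module is larger than the Euler characteristic predicts, although
$\lambda$ is a strict partition.
\end{example}

\subsection{Schur superalgebras and Schur superfunctors}
A partition is {\em $p$-strict} if only multiples of $p$ are repeated. We call a partition
{\em sparse} if the sequence of its nonzero parts is sparse. The Weyl modules of
$Q(n,d)$ are the duals of the modules $H^0(\lambda)$, where $\lambda$ is a $p$-strict partition
of $d$ with at most $n$ parts, padded with zeros.

\begin{theorem}\label{thm:poly}
Let $p\ge7$, and let $\lambda$ be a $p$-strict partition of $d\le p^2/8$ with $l$ parts. Then
for every $n\ge l$,
\[
\ch H^0(\lambda)=\dim\uu(\lambda)\cdot W_\lambda .
\]
If $\lambda$ is strict, then $\ch\hQ_\lambda=2^lW_\lambda$, and the following are equivalent:
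\begin{itemize}
\item[(i)] $\hQ_\lambda$ commutes with base change;
\item[(ii)] $\ch\hQ_\lambda=Q_\lambda$;
\item[(iii)] $\lambda$ is sparse.
\end{itemize}
\end{theorem}

\begin{proof}
Since $(s+1)(p-s)>5p^2/36>d$, at most $s$ parts of $\lambda$ are $\ge p-s$. Cut the nonzero
parts into blocks using $\Gamma=p\Z_{>0}$. Let $M$ be the outer product of the modules $C(b)$
and of the $H^0$ of the shifted standard complexes of the clusters, with trivial
centers. It is admissible by Lemma \ref{lem:initial}.

By Theorem \ref{thm:polyvanish} and Lemma \ref{lem:compare}, $(\RInd M)*\one_{n-l}$ is a
module. By transitivity of induction, it is a sum of copies of $H^0(\lambda)$. Its
character is given by Proposition \ref{prop:chi} and \eqref{eq:Euler}, and this proves the
first formula. For strict $\lambda$, the same argument with centers $C(0)$ in place of $\one_1$
gives $\ch\hQ_\lambda=2^lW_\lambda$, by \eqref{eq:kernel}.

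Conditions (i) and (ii) are equivalent because $\ch\hQ^\circ_\lambda=Q_\lambda$. If $\lambda$ is sparse,
then $W_\lambda=P_\lambda$, so (ii) holds. Conversely, (ii) for $n=l$ says that $\nabla(\lambda)$ is
full. Suppose \eqref{eq:sparse} fails for $(m,r)$. Then $d\ge(r+2)(r+3)/2$, which forces
$r<\ell$. Taking slices gives a contradiction as in the proof of Theorem \ref{thm:Kempf}.
\end{proof}

The Specht supermodule $S(\lambda)$ of the Sergeev superalgebra is the $(1^d)$-weight space
of the Weyl module of $Q(d,d)$ of highest weight $\lambda$ \cite{BK1,KS}. The case $\nu=(1^d)$
of Theorem \ref{thm:polyvanish} needs no bound on $d$. So the preceding proof also gives
the following.

\begin{corollary}\label{cor:Specht}
Let $p\ge7$, and let $\lambda$ be a $p$-strict partition of any $d$ with at most $s$ parts
$\ge p-s$. Then $\dim S(\lambda)$ is the coefficient of $x_1\cdots x_d$ in
$\dim\uu(\lambda)\cdot W_\lambda$. In particular, if $\lambda$ is sparse with $l$ parts, then
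\[
\dim S(\lambda)=2^{\,d-l}\,g_\lambda\,\dim\uu(\lambda),
\]
where $g_\lambda$ is the number of standard shifted tableaux of shape $\lambda$.
\end{corollary}

\end{document}
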